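\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Ric}{Ric}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Ex}[Th]{Example}
\newtheorem{Rem}{Remark}
\numberwithin{equation}{section}

\title{A necessary and sufficient condition for the completeness of projective special K\"ahler manifolds and their c-map spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
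\maketitle

\begin{abstract}
\noindent
We prove that a simply connected projective special K\"ahler manifold is complete if and only if its Lagrangian cone is \emph{closed}. Equivalently, the flat coordinates identify the underlying conical manifold with an open cone on whose boundary the K\"ahler potential tends to zero. No regularity of the boundary is required. For every $c\ge 0$, the same condition characterizes the completeness of the one-loop deformed c-map metric. We also show that a complete projective special K\"ahler manifold is covered by Euclidean space and has holomorphic sectional curvature in $[-4,-\frac43]$. Both bounds are attained in every dimension.
\end{abstract}

\tableofcontents

\section*{Introduction}

Few constructions of quaternionic K\"ahler manifolds of negative scalar curvature are as explicit as the supergravity c-map of Ferrara and Sabharwal \cite{FS}. Its input is a projective special K\"ahler manifold $\bar M$, and by \cite{CHM} its output is complete exactly when $\bar M$ is. The c-map metric is the member $c=0$ of a family $g^c_{FS}$, the one-loop deformation, which was found in \cite{RSV} and shown to be quaternionic K\"ahler in \cite{ACDM}. One would therefore like to know which projective special K\"ahler manifolds are complete, and when completeness survives the deformation.

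Cort\'es, Dyckmanns and Suhr \cite{CDS} gave sufficient conditions. They proved that $\bar M$ is complete if it has \emph{regular boundary behaviour}. This means that the K\"ahler potential $f$ of the conical manifold over $\bar M$ extends smoothly to a boundary, where $f=0$, $df\neq0$ and the Levi form is definite transversally to the $\bC^*$-orbits. They also proved that $g^c_{FS}$, $c\geq 0$, is complete if $\bar M$ has regular boundary behaviour or is complete with cubic prepotential. Later work relies on these two cases, see for instance \cite{CGS}. Completeness has further been decided for cubic prepotentials with a constant correction \cite{CDM}, and there are Hodge theoretic criteria for infinite distance along a normal crossing divisor \cite{W,Mo}. In special \emph{real} geometry there is a full answer: a projective special real manifold is complete if and only if it is closed in the ambient vector space \cite{CNS}.

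The aim of this paper is to give an equally general answer in special K\"ahler geometry. It involves no assumption on the boundary or on the form of the prepotential.

The first section fixes the notation and derives the structure equations. In the second section we state the main result, Theorem \ref{main}: the universal covering of $\bar M$ is complete if and only if its Lagrangian cone is a closed submanifold of the set of positive vectors, and if and only if $f$ tends to zero at the boundary in flat coordinates. For a domain with prepotential $F$ the criterion reads
\[ \frac{f}{\sum_I (|z^I|^2+|F_I|^2)}\longrightarrow 0\quad\text{at the boundary,}\]
see Corollary \ref{domains}. In particular, of the hypotheses of \cite[Cor.\ 8]{CDS} only $f\to 0$ is needed. The same section contains the proof of sufficiency.

In the third section we prove necessity. It follows from sharp two-sided estimates of the periods in terms of the distance (Theorems \ref{lower} and \ref{upper}). Along the way we show that the universal covering of a complete projective special K\"ahler manifold is Stein and diffeomorphic to $\bR^{2n}$ (Corollary \ref{topology}), and that its holomorphic sectional curvature lies in $[-4,-\frac43]$ (Theorem \ref{curvature}). Boundedness of the curvature, without the sharp constant, goes back to Lu \cite{Lu}.

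In the fourth section we show that, for each $c\ge0$, the metric $g^c_{FS}$ is complete if and only if $\bar M$ is (Theorem \ref{QK}). This step is elementary, and one direction is implicit in the proof of \cite[Thm.\ 13]{CDS}. We end with examples, including a new proof of the theorem of \cite{CNS}.

The models for Theorem \ref{main} are the theorems of Cheng and Yau on closed maximal hypersurfaces and closed convex affine spheres \cite{CY1,CY2}, see also \cite{JX}. They do not apply here: the affine sphere attached to $\bar M$ by Baues and Cort\'es \cite{BC} is Lorentzian. Our proof of sufficiency uses instead a Hopf lemma for the reciprocal of the black hole potential of \cite{FGK}. For necessity we borrow three ideas: the observation of \cite{FGK} that nonzero critical points of the central charge are local minima, the use of such functions as Morse functions, as in Filip's work over curves \cite{Fi}, and the comparison of distance and pseudo-distance on spacelike submanifolds of pseudo-hyperbolic space \cite{CTT,MV}.

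\section{Preliminaries}

\subsection{Special K\"ahler manifolds and period maps}

We follow the conventions of \cite{CDS}. Manifolds are connected and $n\ge1$.

\begin{Def}
Let $(M,J,g)$ be a pseudo-K\"ahler manifold of complex dimension $n+1$, and let $\nabla$ be a flat torsion-free connection which preserves the K\"ahler form and satisfies $d^\nabla J=0$. Let $\xi$ be a vector field whose covariant derivative is the identity, both for $\nabla$ and for the Levi-Civita connection. If $g$ is positive on $\mathrm{span}\{\xi,J\xi\}$ and negative on its orthogonal complement, then $M$ is called a \textbf{conical affine special K\"ahler manifold}. If $\xi$ and $J\xi$ are the standard generators of a principal $\bC^*$-action, the base of $\pi\colon M\to\bar M=M/\bC^*$ is called a \textbf{projective special K\"ahler manifold}.
\end{Def}

Put $f=g(\xi,\xi)$. The metric of $\bar M$ is $\bar g=\sum K_{j\bar k}\,dt^jd\bar t^k$, where $(t^j)$ are holomorphic coordinates and $K$ is the pull-back of $-\log f$ by a local holomorphic section of $\pi$. We write $d(\cdot,\cdot)$ for its distance function. The hypersurface $S=\{f=1\}$ is a circle bundle over $\bar M$.

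On $V=\bC^{2n+2}$, with coordinates $(z^I,w_I)_{I=0,\ldots,n}$, consider the symplectic form and the Hermitian form
\[ \Omega=\sum dz^I\wedge dw_I,\qquad \gamma(a,b)=i\,\Omega(a,\bar b),\]
and let $V_+=\{a\in V\mid\gamma(a,a)>0\}$. Note that $\gamma(\bar a,\bar b)=-\gamma(b,a)$.

\begin{Def}
A \textbf{period map} of $\bar M$ is a $\bC^*$-equivariant holomorphic immersion $\phi\colon M\to V$ such that $\phi^*\Omega=0$, $\Re\phi^*\gamma=g$, and $\Re\phi\colon M\to\bR^{2n+2}$ is near every point a system of $\nabla$-affine coordinates.
\end{Def}

Thus $f=\gamma(\phi,\phi)$ and $\phi(M)\subset V_+$. The basic example is that of a \textbf{projective special K\"ahler domain}. Here $M\subset\bC^{n+1}\setminus\{0\}$ is a $\bC^*$-invariant domain carrying a holomorphic function $F$, the prepotential, which is homogeneous of degree two. One requires that $N_{IJ}=2\Im F_{IJ}$ has signature $(1,n)$ and that $f=\sum N_{IJ}z^I\bar z^J$ is positive. The map $\phi(z)=(z^I,F_I(z))$ is a period map.

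Locally over $\bar M$, every projective special K\"ahler manifold is of this form, and local period maps differ by constant elements of $\Sp(2n+2,\bR)$, see \cite{ACD} and \cite[Sec.\ 3.3]{CDS}. Hence \emph{every simply connected projective special K\"ahler manifold has a period map}. In general the universal covering has one, and it is equivariant under the monodromy representation $\pi_1(\bar M)\to\Sp(2n+2,\bR)$.

\subsection{The structure equations}

Let $\Phi$ be the composition of a local holomorphic section of $\pi$ with a period map. Then $e^{-K}=\gamma(\Phi,\Phi)$, and $v=e^{K/2}\Phi$ is independent of the section up to a phase. A tensor has \emph{weight} $\ell$ if it is multiplied by $e^{i\ell\theta}$ when $v$ is multiplied by $e^{i\theta}$. On such tensors we denote by $D_j$ and $D_{\bar j}$ the Levi-Civita derivatives plus $\frac \ell2K_j$ and $-\frac \ell2K_{\bar j}$, respectively. With $\Phi_j=\p_j\Phi$ and $\Phi_{jk}=\p_j\p_k\Phi$, put
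\[ v_j=D_jv=e^{K/2}(\Phi_j+K_j\Phi),\qquad C_{jkl}=ie^K\,\Omega(\Phi_{jk},\Phi_l).\]
The tensor $C$, of weight two, is the \emph{cubic form}. Unless stated otherwise, components refer to a frame with $K_{j\bar k}=\delta_{jk}$. For a real function $u$ we then have $|\grad u|^2=4\sum|D_ju|^2$ and $\Delta u=4\sum D_{\bar j}D_ju$.

The following formulas are classical \cite{St}. We include the proof in order to fix the normalizations.

\begin{Lem}\label{structure}
The vectors $v$, $v_j$, $\bar v_j$, $\bar v$ form a $\gamma$-orthogonal basis of $V$, with $\gamma$-squares $1,-1,1,-1$ respectively. The tensor $C$ is symmetric, and
\begin{gather}
D_{\bar j}v=0,\qquad D_{\bar j}v_k=\delta_{jk}v,\qquad D_jv_k=\sum_l C_{jkl}\bar v_l,\qquad D_{\bar j}C=0,\label{Dv}\\
R_{j\bar kl\bar m}=-\delta_{jk}\delta_{lm}-\delta_{jm}\delta_{lk}+\sum_\nu C_{jl\nu}\ol{C_{km\nu}}.\label{R}
\end{gather}
\end{Lem}

\begin{proof}
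The first and last equation in \eqref{Dv} hold because $\Phi$ is holomorphic. Since the cone is Lagrangian, $\Omega(\Phi,\Phi_j)=\Omega(\Phi_j,\Phi_k)=0$. Differentiating, we see that $\Omega(\Phi,\Phi_{jk})=0$ and that $C$ is symmetric.

Choose \emph{normal coordinates} at a given point, that is, coordinates and a section with $K=|t|^2+O(|t|^4)$. At $t=0$ we have $v=\Phi$, $v_j=\Phi_j$, $D_{\bar j}v_k=\delta_{jk}\Phi$ and $D_jv_k=\Phi_{jk}$. The expansion $\gamma(\Phi,\Phi)=1-|t|^2+O(|t|^4)$ gives, at $t=0$,
\[\gamma(\Phi_j,\Phi)=\gamma(\Phi_{jk},\Phi)=\gamma(\Phi_{jk},\Phi_l)=0,\qquad\gamma(\Phi_j,\Phi_k)=-\delta_{jk}.\]
This proves the first assertion. It also shows that $\Phi_{jk}=\sum_l\gamma(\Phi_{jk},\bar v_l)\bar v_l=\sum_lC_{jkl}\bar v_l$. Finally $R_{j\bar kl\bar m}=-K_{j\bar kl\bar m}$ at $t=0$, and \eqref{R} follows by applying $\p_j\p_l\p_{\bar k}\p_{\bar m}$ to $e^{-K}=\gamma(\Phi,\Phi)$.
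\end{proof}

We identify a real tangent vector $Y$ with its components $Y^j=dt^j(Y)$. For a unit vector, \eqref{R} gives the holomorphic sectional curvature and a bound for the Ricci curvature:
\begin{equation}\label{HRic}
H(Y)=-4+2\sum_\nu|C(Y,Y,\p_\nu)|^2,\qquad \Ric(Y,Y)\ge-2(n+1).
\end{equation}

For $w\in V$ we define the \emph{periods} $Z^w=\Omega(v,w)$ and $Z^w_j=\Omega(v_j,w)$. By Lemma \ref{structure},
\begin{gather}
D_jZ^w=Z^w_j,\quad D_{\bar j}Z^w=0,\quad D_{\bar j}Z^w_k=\delta_{jk}Z^w,\quad D_jZ^w_k=\sum_lC_{jkl}\ol{Z^{\bar w}_l},\label{DZ}\\
\gamma(w,w)=|Z^{\bar w}|^2-\sum_j|Z^{\bar w}_j|^2+\sum_j|Z^w_j|^2-|Z^w|^2.\label{norm}
\end{gather}
A curve in $\bar M$ has a \emph{horizontal lift} to $S$, characterized by $\gamma(\dot v,v)=0$. With respect to this lift and a parallel frame, $\frac{d}{dt}=\sum(Y^jD_j+\bar Y^jD_{\bar j})$, where $Y$ is the velocity.

\subsection{The distance function}\label{distance}

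We recall some standard Riemannian geometry. Suppose that $\exp_p$ is defined on the open ball of radius $R\le\infty$ in $T_p\bar M$, and put $r=d(p,\cdot)$. Then the balls $\{r\le R'\}$, $R'<R$, are compact, and their points are joined to $p$ by minimizing geodesics. By \eqref{HRic}, Laplacian comparison applies in the barrier form of Calabi \cite{Ca}. Thus there is a constant $A=A(n)$ such that, near any point $q$ with $0<r(q)<R$, one can find a smooth function $\tilde r\ge r$ with
\begin{equation}\label{Calabi}
\tilde r(q)=r(q),\qquad|\grad\tilde r|=1,\qquad\Delta\tilde r(q)\le A\big(1+r(q)^{-1}\big).
\end{equation}

\section{Special K\"ahler manifolds with proper period map}

Completeness is unaffected by coverings. The following theorem therefore decides it for every projective special K\"ahler manifold.

\begin{Th}\label{main}
Let $(\bar M,\bar g)$ be a projective special K\"ahler manifold with a period map $\phi$, for instance a simply connected one. The following are equivalent.
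\begin{enumerate}
\item[(i)] The metric $\bar g$ is complete.
\item[(ii)] The map $\phi|_S\colon S\to V$ is proper.
\item[(iii)] The map $\phi$ embeds $M$ as a closed submanifold of $V_+$.
\item[(iv)] The flat coordinates $\Re\phi$ map $M$ diffeomorphically onto an open cone $U\subset\bR^{2n+2}$, and $f$, regarded as a function on $U$, tends to zero at every point of $\p U$.
\end{enumerate}
\end{Th}

\begin{Cor}\label{domains}
A projective special K\"ahler domain $\bar M\subset\bC P^n$ is complete if and only if the function
\[\chi=\frac{f}{\sum_I(|z^I|^2+|F_I|^2)}\]
tends to zero at every point of $\p\bar M$. In particular, it is complete if $f$ tends to zero at every point of $\p M\setminus\{0\}$.
\end{Cor}

\begin{proof}
On $S$ we have $\chi=\|\phi\|^{-2}$. So (ii) says that $\{\chi\ge\varepsilon\}\subset\bar M$ is compact for all $\varepsilon>0$. As $\bC P^n$ is compact, this is the stated condition. For the last claim use $\chi\le f/\sum|z^I|^2$.
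\end{proof}

\begin{Rem}
It matters that the boundary is taken in special coordinates. In \cite[Thm.\ 7]{CDS} an abstract boundary is allowed, and in that setting $f\to0$ is not sufficient. Let $\phi_0$ be the period map of the complex hyperbolic line, for which $f=2(|z^0|^2-|z^1|^2)$. On $\bC^*\times\{\Re t<0\}$ put $\phi(\lambda,t)=\lambda e^{-\sqrt{1-t}/2}\phi_0(1,e^t)$. This defines the universal covering of the punctured hyperbolic disc, which is incomplete. Nevertheless
\[f=2|\lambda|^2(1-e^{2\Re t})\,e^{-\Re\sqrt{1-t}}\]
extends smoothly over the closure of the half-plane in $\bC P^1$ and vanishes on the boundary. The condition $df\ne0$ fails only over $t=\infty$.
\end{Rem}

In this section we show that each of (ii), (iii), (iv) implies (i). For real $w\neq0$ consider the function
\[E=|Z^w|^2+\sum_j|Z^w_j|^2\]
on $\bar M$. It is the black hole potential of \cite{FGK}, and it is positive by Lemma \ref{structure}. The point of the next lemma is that the cubic form, on which we have no bound, drops out.

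\begin{Lem}\label{super}
We have $\Delta(E^{-1})\le24\,E^{-1}$.
\end{Lem}

\begin{proof}
We omit the superscript $w=\bar w$ and put $B_{jk}=D_jZ_k=\sum_lC_{jkl}\bar Z_l$. Define $a,b,\beta\ge0$ by
\[a=|Z|,\qquad b^2=\sum|Z_j|^2,\qquad\beta^2=\sum|B_{jk}|^2,\]
so that $E=a^2+b^2$. From \eqref{DZ} and $D_{\bar j}C=0$ we obtain
\[D_jE=2\bar ZZ_j+\sum_{k,l}C_{jkl}\bar Z_k\bar Z_l,\qquad\sum_jD_{\bar j}D_jE=2(b^2+na^2+\beta^2).\]
Two applications of the Cauchy--Schwarz inequality give
\[\sum_j|D_jE|^2\le(a\cdot2b+b\cdot\beta)^2\le E\,(4b^2+\beta^2).\]
Hence $E\Delta E-2|\grad E|^2\ge8E(na^2-3b^2)\ge-24E^2$. The left-hand side equals $-E^3\Delta(E^{-1})$.
\end{proof}

\begin{Prop}\label{key}
Let $\bar M$ be an incomplete projective special K\"ahler manifold with a period map $\phi$. Then there is a geodesic $\sigma\colon[0,R)\to\bar M$ of finite length which leaves every compact set and whose horizontal lift $\hat\sigma$ to $S$ has the property that $\phi(\hat\sigma(t))$ converges in $V$ as $t\to R$.
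\end{Prop}

\begin{proof}
Fix $p\in\bar M$, and let $R$ be the radius of the largest open ball on which $\exp_p$ is defined. By the Hopf--Rinow theorem $R<\infty$. The domain of $\exp_p$ is open and spheres are compact, so some unit speed geodesic $\sigma\colon[0,R)\to\bar M$ starting at $p$ cannot be extended. It leaves every compact set.

Fix a real $w\neq0$ and let $r=d(p,\cdot)$. We claim that
\begin{equation}\label{Hopf}
E\le\frac{\mathrm{const}}{R-r}\qquad\text{on }\{r<R\}.
\end{equation}
Let $\delta>0$ be the minimum of $E^{-1}$ on $\{r\le R/2\}$, and choose $\lambda>0$ with $\lambda^2-\lambda A(1+2/R)\ge24$. For $R/2<R'<R$ put
\[\psi=\delta\big(e^{-\lambda r}-e^{-\lambda R'}\big).\]
Then $E^{-1}-\psi\ge0$ where $r\le R/2$ and where $r=R'$. Suppose that the minimum of $E^{-1}-\psi$ on the compact set $\{r\le R'\}$ is negative. It is then attained at a point $q$ with $R/2<r(q)<R'$. Replacing $r$ by the function $\tilde r$ of \eqref{Calabi}, we get a smooth function $\tilde\psi\le\psi$ near $q$ with $\tilde\psi(q)=\psi(q)$. Thus $E^{-1}-\tilde\psi$ has a local minimum at $q$. At this point
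\[\Delta\tilde\psi=\delta e^{-\lambda r}(\lambda^2-\lambda\Delta\tilde r)\ge24\,\delta e^{-\lambda r}\ge24\,\psi.\]
Lemma \ref{super} now gives $0\le\Delta(E^{-1}-\tilde\psi)\le24(E^{-1}-\psi)<0$ at $q$, which is absurd. Therefore $E^{-1}\ge\psi$ on $\{r\le R'\}$. Letting $R'\to R$ we find $E^{-1}\ge\delta\lambda e^{-\lambda R}(R-r)$, which is \eqref{Hopf}.

Now let $v(t)=\phi(\hat\sigma(t))$ and $Y=\dot\sigma$. Since $r(\sigma(t))\le t$,
\[\Big|\frac d{dt}\Omega(v(t),w)\Big|=\Big|\sum_jY^jZ^w_j\Big|\le\sqrt{E(\sigma(t))}\le\frac{\mathrm{const}}{\sqrt{R-t}}.\]
The right-hand side is integrable on $[0,R)$. So $\Omega(v(t),w)$ converges for every real $w$, and hence $v(t)$ converges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, first part]
Proposition \ref{key} shows that (ii) implies (i). If (iii) holds, then $\phi$ embeds $S$ as a closed subset of the quadric $\{\gamma(a,a)=1\}$, which is closed in $V$. If (iv) holds, then $\Re\phi$ embeds $S$ as a closed subset of $\bR^{2n+2}$. In both cases (ii) follows.
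\end{proof}

\section{The geometry of complete projective special K\"ahler manifolds}

\subsection{A lower bound for the periods}

\begin{Th}\label{lower}
Let $\bar M$ be a complete projective special K\"ahler manifold with a period map $\phi$. Then $\bar M$ is diffeomorphic to $\bR^{2n}$, and for all $p,q\in S$
\[|\gamma(\phi(p),\phi(q))|^2-|\Omega(\phi(p),\phi(q))|^2\ \ge\ \cosh^2d(\pi(p),\pi(q)).\]
\end{Th}

For a smooth function $u$ on a complete Riemannian manifold, the vector field $-\grad u/(1+|\grad u|^2)$ is bounded and hence complete. We call its forward trajectories the \emph{descending lines} of $u$.

\begin{Lem}\label{basin}
Let $u$ be a smooth function on a complete connected Riemannian manifold, and let $o$ be a critical point of $u$. Assume that
\begin{enumerate}
\item[(a)] every critical point in $\{u\ge u(o)\}$ is a nondegenerate local minimum, and
\item[(b)] every descending line contained in $\{u\ge u(o)\}$ is relatively compact.
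\end{enumerate}
Then all descending lines converge to $o$. In particular, $o$ is the only critical point.
\end{Lem}

\begin{proof}
The basin of a nondegenerate local minimum, that is, the set of points whose descending line converges to it, is an open neighbourhood of it. Let $\mathcal B$ be the basin of $o$. Its closure is invariant under the flow and contained in $\{u\ge u(o)\}$. By (b), the descending line of a point $x\in\ol{\mathcal B}$ accumulates at a critical point $o'\in\ol{\mathcal B}$. By (a), $o'$ is a nondegenerate local minimum. Its basin is open and so meets $\mathcal B$, which forces $o'=o$. Hence $x\in\mathcal B$. Thus $\mathcal B$ is open and closed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Let $w=\phi(p)$ and $o=\pi(p)$. We abbreviate
\begin{equation}\label{ZW}
Z=Z^{\bar w},\quad Z'=(Z^{\bar w}_j)_j,\qquad W=Z^w,\quad W'=(Z^w_j)_j.
\end{equation}
The left-hand side of the asserted inequality is the value at $\pi(q)$ of $s=|Z|^2-|W|^2$. By \eqref{DZ} and \eqref{norm},
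\[D_js=\bar ZZ_j-\bar WW_j,\qquad|Z'|^2-|W'|^2=s-1.\]
On $\{s\ge1\}$ we therefore have $|Z|>|W|$ and $|Z'|\ge|W'|$, and
\begin{equation}\label{grads}
\tfrac12|\grad s|\ge|Z||Z'|-|W||W'|\ge(|Z|-|W|)\,|Z'|.
\end{equation}
At a critical point in this set it follows that $Z'=W'=0$ and $s=1$. There \eqref{DZ} gives $D_kD_js=0$ and $D_{\bar k}D_js=\delta_{jk}$, so the point is a nondegenerate local minimum. At $o$ we have $|Z|=1$ and $W=0$, $Z'=W'=0$. So $o$ is a critical point with $s(o)=1$, and (a) holds.

The identity
\[(|Z||Z'|-|W||W'|)^2=s(s-1)+(|Z||W'|-|W||Z'|)^2\]
and \eqref{grads} show that $|\grad s|\ge2\sqrt{s(s-1)}$ on $\{s\ge1\}$. In terms of $\tau=\operatorname{arcosh}\sqrt s$, this says $|\grad\tau|\ge1$ on $\{s>1\}$. A nonconstant descending line in $\{s\geq1\}$ lies in $\{s>1\}$. If it starts at $x$, its length is thus at most $\tau(x)$. Since $\bar M$ is complete, (b) holds.

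By Lemma \ref{basin}, the descending line of every point $x$ converges to $o$. Hence $s(x)\ge1$ and $d(o,x)\le\tau(x)$, which is the inequality. It shows that $s$ is an exhaustion function. Its only critical point is a nondegenerate minimum, so $\bar M\cong\bR^{2n}$ by the Morse lemma and the gradient flow.
\end{proof}

In particular, $\gamma(v,\phi(p))$ has no zeros. It is the product of $e^{K/2}$ and a holomorphic function, so
\begin{equation}\label{diastasis}
\mathcal K_o:=\log|\gamma(v,\phi(p))|^2\ \ge\ \log\cosh^2d(o,\cdot)
\end{equation}
is a global K\"ahler potential of $\bar g$ with $\mathcal K_o(o)=0$. It is Calabi's diastasis at $o=\pi(p)$.

\subsection{The curvature and an upper bound for the periods}

\begin{Th}\label{curvature}
On a complete projective special K\"ahler manifold,
\[|C(Y_1,Y_2,Y_3)|\le\tfrac2{\sqrt3}\,|Y_1||Y_2||Y_3|\]
for all tangent vectors $Y_1,Y_2,Y_3$. Consequently $-4\le H\le-\frac43$.
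\end{Th}

\begin{proof}
Passing to the universal covering, we may assume that there is a period map. Let $\mu=\max_{|Y|=1}|C(Y,Y,Y)|^2$, a continuous function on $\bar M$. By a theorem of Banach \cite{Ba}, a symmetric multilinear form on a Euclidean space attains its norm on the diagonal. Applying this to $\Re C$ and using \eqref{HRic}, we see that it suffices to prove $\mu\le\frac43$.

At a point $q$ with $\mu(q)>0$, choose normal coordinates in which $\p_1$ realizes the maximum. In these coordinates put $\tilde\mu=|C_{111}|^2/K_{1\bar1}^3$. Then $\tilde\mu\le\mu$, with equality at $q$, and $\log\tilde\mu-2K+3\log K_{1\bar1}$ is pluriharmonic near $q$. By \eqref{R} we have at $q$
\[\p_j\p_{\bar j}\log\tilde\mu=2+3R_{1\bar1j\bar j}=-1-3\delta_{1j}+3\sum_\nu|C_{1j\nu}|^2,\]
and hence
\begin{equation}\label{logmu}
\p_1\p_{\bar1}\log\tilde\mu\ge3\mu-4,\qquad\Delta\log\tilde\mu\ge4(3\mu-n-3).
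\end{equation}

Fix $o$ with $\mu(o)>0$ and let $r=d(o,\cdot)$. We first reprove the boundedness of $\mu$, cf.\ \cite{Lu}. For $L>0$, the function $G=(L^2-r^2)^2\mu$ on $\{r\le L\}$ attains its positive maximum at a point $q$ with $r(q)<L$. Then $\log\tilde\mu+2\log(L^2-\tilde r^2)$ has a local maximum at $q$. Here $\tilde r$ is as in \eqref{Calabi}, and $\tilde r^2=r^2$ if $q=o$. In both cases $\Delta\tilde r^2(q)\le A'(1+L)$ with $A'=A'(n)$. Thus, at $q$,
\[0\ge4(3\mu-n-3)-\frac{2A'(1+L)}{L^2-r^2}-\frac{8L^2}{(L^2-r^2)^2}.\]
It follows that $12L^4\mu(o)\le12\,G(q)\le4(n+3)L^4+2A'(1+L)L^2+8L^2$. Letting $L\to\infty$ gives $\mu(o)\le(n+3)/3$. As $o$ was arbitrary, $\mu$ is bounded.

Now let $\varepsilon>0$. By \eqref{diastasis} the function $\mu e^{-\varepsilon\mathcal K_o}$ tends to zero at infinity, so it attains its positive maximum at some point $q$. There
\[0\ge\p_1\p_{\bar1}(\log\tilde\mu-\varepsilon\mathcal K_o)\ge3\mu(q)-4-\varepsilon\]
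by \eqref{logmu}. Since $\mathcal K_o\ge0=\mathcal K_o(o)$, we get $\mu(o)\le\mu(q)\le(4+\varepsilon)/3$. Let $\varepsilon\to0$.
\end{proof}

\begin{Th}\label{upper}
Let $\bar M$ be a complete projective special K\"ahler manifold with a period map $\phi$. For $p,q\in S$ and $d=d(\pi(p),\pi(q))$,
\[|\gamma(\phi(p),\phi(q))|\le\cosh^3\frac d{\sqrt3},\qquad|\Omega(\phi(p),\phi(q))|\le\sinh^3\frac d{\sqrt3}.\]
\end{Th}

\begin{proof}
We use the notation \eqref{ZW} along a minimizing geodesic from $\pi(p)$ to $\pi(q)$, with unit velocity $Y$. For the horizontal lift and a parallel frame, \eqref{DZ} gives
\begin{align*}
\dot Z&=\sum_j Y^jZ_j,&\dot Z_k&=\bar Y^kZ+\sum_{j,l} C_{jkl}Y^j\bar W_l,\\
\dot W&=\sum_j Y^jW_j,&\dot W_k&=\bar Y^kW+\sum_{j,l} C_{jkl}Y^j\bar Z_l.
\end{align*}
By Theorem \ref{curvature}, the vector $y=(|Z|,|Z'|,|W'|,|W|)^t$ satisfies, componentwise,
\[y(t)\le y(0)+\int_0^tTy,\qquad T=\begin{pmatrix}0&1&0&0\\1&0&2/\sqrt3&0\\0&2/\sqrt3&0&1\\0&0&1&0\end{pmatrix},\qquad y(0)=\begin{pmatrix}1\\0\\0\\0\end{pmatrix}.\]
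The entries of $T$ are nonnegative, so iteration yields $y(t)\le e^{tT}y(0)$. Differentiating, one checks that
\[e^{tT}y(0)=\big(\cosh^3x,\ \sqrt3\cosh^2x\sinh x,\ \sqrt3\cosh x\sinh^2x,\ \sinh^3x\big)^t,\qquad x=t/\sqrt3.\]
The first and last components at $t=d$ give the result.
\end{proof}

\subsection{Necessity of the completeness criterion}

\begin{proof}[Proof of Theorem \ref{main}, second part]
Assume (i). It remains to prove (iii) and (iv). Let $p,q\in S$ and $d=d(\pi(p),\pi(q))$, and write $|\gamma|$, $|\Omega|$ for the moduli of the two pairings of $\phi(p)$ with $\phi(q)$. Theorem \ref{upper} gives $|\gamma|+|\Omega|\le e^{\sqrt3\,d}$, and Theorem \ref{lower} gives $|\gamma|^2-|\Omega|^2\ge\frac14e^{2d}$. Therefore
\begin{equation}\label{real}
|\Omega(\phi(p),2\Re\phi(q))|\ge|\gamma|-|\Omega|\ge\tfrac14e^{(2-\sqrt3)d}.
\end{equation}
Fixing $p$, we conclude that $\Re\phi|_S\colon S\to\bR^{2n+2}$ is proper.

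Next we show that $\Re\phi$ is injective on $M$. Suppose that $w=2\Re\phi(q_1)=2\Re\phi(q_2)$. After rescaling we may assume $q_1\in S$. By \eqref{real}, $u=|Z^w|^2$ is a positive exhaustion function on $\bar M$. Since $D_ju=\ol{Z^w}Z^w_j$, its critical points are the common zeros of the $Z^w_j$. At such a point, \eqref{DZ} and $w=\bar w$ give $D_kD_ju=0$ and $D_{\bar k}D_ju=\delta_{jk}u$. Thus Lemma \ref{basin} applies, and $u$ has at most one critical point. But $\pi(q_1)$ and $\pi(q_2)$ are both critical, because $w\in\mathrm{span}\{v,\bar v\}$ at these points and $\Omega(v_j,v)=\Omega(v_j,\bar v)=0$. So $q_2=\lambda q_1$ for some $\lambda\in\bC^*$. As $\phi(q_1)$ and its conjugate are linearly independent, $\lambda=1$.

Hence the local diffeomorphism $\Re\phi$ is a diffeomorphism onto an open cone $U$. We have $0\notin U$, since $\gamma(a,a)=0$ for imaginary $a$. By properness, $\Sigma=\{f=1\}\subset U$ is closed in $\bR^{2n+2}$. Suppose that $x_k\in U$ converges to $x\in\p U$ and that $f(x_k)\ge\varepsilon>0$. Then $y_k=x_k/\sqrt{f(x_k)}$ is a bounded sequence in $\Sigma$, and a subsequence converges to some $y\in\Sigma$. Along it $\sqrt{f(x_k)}=|x_k|/|y_k|$ tends to a number $t\ge\sqrt\varepsilon$. So $x=ty\in U$, a contradiction. This proves (iv).

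Finally, $\phi$ is injective and $\phi|_S$ is proper, because $\Re\phi$ has these properties. By homogeneity $\phi\colon M\to V_+$ is a proper injective immersion, which is (iii).
\end{proof}

\begin{Cor}\label{topology}
The universal covering of a complete projective special K\"ahler manifold is a Stein manifold diffeomorphic to $\bR^{2n}$. The monodromy representation is faithful and has discrete image.
\end{Cor}

\begin{proof}
The diffeomorphism type is given by Theorem \ref{lower}. The potential \eqref{diastasis} is a strictly plurisubharmonic exhaustion, so the covering is Stein by Grauert's theorem. The fundamental group acts freely and properly discontinuously on the conical manifold over the universal covering. By Theorem \ref{main} the equivariant map $\phi$ is an embedding. Hence a sequence of group elements whose monodromies tend to the identity is eventually trivial.
\end{proof}

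\section{Completeness of the one-loop deformation}

\subsection{The completeness theorem}

Let $\bar M$ be a projective special K\"ahler manifold and $c\ge0$. We use the quaternionic K\"ahler manifold $(\bar N,g^c_{FS})$ constructed in \cite[Thm.\ 12]{CDS}, and in \cite{CHM} for $c=0$. It is a bundle over $\bar M$ with fibre $\bR^{>0}\times(\bR/2\pi c\bZ)\times\bR^{2n+2}$ and fibre coordinates $\rho$, $\tilde\phi$ and $\zeta=(\tilde\zeta_I,\zeta^I)$. The transition maps fix $\rho$, translate $\tilde\phi$ and act linearly on $\zeta$. Over a domain $\bar M_\alpha\subset\{z^0\ne0\}$, with $X^I=z^I/z^0$ and $\mathcal K=-\log(f/|z^0|^2)$,
\begin{align}
g^c_{FS}={}&\frac{\rho+c}\rho\,\bar g+\frac1{4\rho^2}\frac{\rho+2c}{\rho+c}\,d\rho^2+\frac1{4\rho^2}\frac{\rho+c}{\rho+2c}\big(d\tilde\phi+\eta+c\,d^c\mathcal K\big)^2\nonumber\\
&+\frac1{2\rho}\hat H(d\zeta,d\zeta)+\frac{2c}{\rho^2}e^{\mathcal K}\Big|\sum_I\big(X^Id\tilde\zeta_I+F_I(X)d\zeta^I\big)\Big|^2.\label{gc}
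\end{align}
Here $\eta=\sum(\zeta^Id\tilde\zeta_I-\tilde\zeta_Id\zeta^I)$, and $\hat H$ is a positive definite matrix depending smoothly on the point of $\bar M_\alpha$.

\begin{Th}\label{QK}
For any projective special K\"ahler manifold $\bar M$ and any $c\ge0$, the following are equivalent.
\begin{enumerate}
\item[(a)] The quaternionic K\"ahler manifold $(\bar N,g^c_{FS})$ is complete.
\item[(b)] The manifold $(\bar M,\bar g)$ is complete.
\item[(c)] The period map of the universal covering of $\bar M$ satisfies one of the conditions (ii), (iii), (iv) of Theorem \ref{main}.
\end{enumerate}
In this case the universal covering of $\bar N$ is diffeomorphic to $\bR^{4n+4}$.
\end{Th}

The range of $c$ cannot be enlarged: for $c<0$ the metric \eqref{gc} is incomplete on its domain of positivity $\{\rho>-2c\}$ \cite[Rem.\ 9]{ACDM}.

\begin{proof}
The equivalence of (b) and (c) is Theorem \ref{main}.

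Assume (b). We show that every curve $[0,1)\to\bar N$ of finite length converges. All five terms of \eqref{gc} are positive semi-definite, and the first two add up to at least $\bar g+\frac14(d\log\rho)^2$. So the projection of the curve to $\bar M\times\bR^{>0}$ converges. After discarding an initial piece, the curve lies over a compact subset of some $\bar M_\alpha\times\bR^{>0}$. On this subset $\hat H/\rho$ and the coefficient of the third term have positive lower bounds, and $d^c\mathcal K$ is bounded. The fourth term shows that $\zeta$ has finite Euclidean length, so it converges. Consequently $\eta$ and $d^c\mathcal K$ are absolutely integrable along the curve. By the third term so is $d\tilde\phi$. Thus $\tilde\phi$ converges as well, and (a) follows.

Assume (a). The equations $\rho=1$, $\zeta=0$ define a closed submanifold of $\bar N$. Its induced metric
\[(1+c)\bar g+\frac{1+c}{4(1+2c)}(d\tilde\phi+c\,d^c\mathcal K)^2\]
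is complete, and the projection onto $(\bar M,(1+c)\bar g)$ is a Riemannian submersion. This implies (b).

Finally, by Corollary \ref{topology} the bundle $\bar N$ becomes trivial over the universal covering $\bR^{2n}$ of $\bar M$, and its fibre is covered by $\bR^{2n+4}$.
\end{proof}

\subsection{Examples}

\begin{Ex}
For the quadratic prepotential $F=\frac i2((z^0)^2-\sum_{j=1}^n(z^j)^2)$, the manifold $\bar M$ is complex hyperbolic space with $H\equiv-4$. The cone lies in a Lagrangian subspace and $|\gamma(\phi(p),\phi(q))|=\cosh d$. So equality holds in Theorem \ref{lower}.
\end{Ex}

\begin{Ex}
Let $h$ be a real cubic form on $\bR^n$, and let $\mathcal C\subset\{h>0\}$ be a connected open cone on which $-\p^2\log h$ is positive definite. Then $\mathcal H=\{x\in \mathcal C\mid h(x)=1\}$ is a projective special real manifold. The r-map assigns to it the domain $\bar M=\{X=y+ix\mid x\in\mathcal C\}$ with prepotential $F=h(z^1,\ldots,z^n)/z^0$. One has $f=8|z^0|^2h(x)$, and the Cauchy--Schwarz inequality gives $\bar g\ge\frac1{12}(d\log h(x))^2$.

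Suppose that $\mathcal H$ is closed in $\bR^n$ and that $\bar M$ is incomplete. Along the curve of Proposition \ref{key}, $\log h(x)$ converges since the length is finite, and $z$ converges. As $f=1$, the limit of $z^0$ is not zero. So $X$ converges, and the limit of $x/h(x)^{1/3}$ lies in $\mathcal H$. The curve therefore converges in $\bar M$, a contradiction. Hence $\bar M$ is complete, and so is its closed submanifold $i\mathcal H$. This recovers the theorem of \cite{CNS} that closed projective special real manifolds are complete.

These manifolds exist in every dimension, and they show that the remaining estimates are sharp. For $\Phi(X)=\phi(1,X)$ one has
\[\gamma(\Phi(X),\Phi(X'))=h\big(i(\bar X'-X)\big),\qquad\Omega(\Phi(X),\Phi(X'))=h(X-X').\]
Let $x_0\in\mathcal H$ and $t>0$. For the points $ix_0$ and $ie^tx_0$, the normalized pairings have moduli $\cosh^3\frac t2$ and $\sinh^3\frac t2$. The segment between these points has length $\frac{\sqrt3}2t$. Hence equality holds in both inequalities of Theorem \ref{upper}. Moreover, the complex curve $\{\tau x_0\mid\Im\tau>0\}$ has curvature $-\frac43$. By the Gauss equation and Theorem \ref{curvature}, $H=-\frac43$ in its direction.
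\end{Ex}

\begin{Ex}
Let $F$ be the prepotential of any complete projective special K\"ahler domain, and let $k\ge1$. Put
\[\hat F(z,u)=F(z)-\frac i2\sum_{j=1}^k(u^j)^2\quad\text{on}\quad\hat M=\{(z,u)\in M\times\bC^k\mid2|u|^2<f(z)\}.\]
This defines a projective special K\"ahler domain with $\hat f=f-2|u|^2$ and, up to the order of the coordinates, $\hat\phi=(\phi(z),u,-iu)$. If a sequence in $\hat\phi(\hat M)$ converges to a positive vector, then so does its component $\phi(z)$. Hence condition (iii) passes from $M$ to $\hat M$, and we obtain complete quaternionic K\"ahler metrics for all $c\geq0$. For $F=(z^1)^3/z^0$ the prepotential $\hat F$ is not cubic, and $d\hat f$ vanishes at the boundary points with $\Im(z^1/z^0)=0$ and $u=0$. So the hypotheses of neither Corollary 8 nor Theorem 27 of \cite{CDS} are met.
\end{Ex}

\begin{thebibliography}{ACDM}

\bibitem[ACD]{ACD} D.V.\ Alekseevsky, V.\ Cort\'es and C.\ Devchand, \emph{Special complex manifolds}, J.\ Geom.\ Phys.\ \textbf{42} (2002), 85--105.

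\bibitem[ACDM]{ACDM} D.V.\ Alekseevsky, V.\ Cort\'es, M.\ Dyckmanns and T.\ Mohaupt, \emph{Quaternionic K\"ahler metrics associated with special K\"ahler manifolds}, J.\ Geom.\ Phys.\ \textbf{92} (2015), 271--287.

\bibitem[Ba]{Ba} S.\ Banach, \emph{\"Uber homogene Polynome in $(L^2)$}, Studia Math.\ \textbf{7} (1938), 36--44.

\bibitem[BC]{BC} O.\ Baues and V.\ Cort\'es, \emph{Proper affine hyperspheres which fiber over projective special K\"ahler manifolds}, arXiv:math/0205308.

\bibitem[Ca]{Ca} E.\ Calabi, \emph{An extension of E.\ Hopf's maximum principle with an application to Riemannian geometry}, Duke Math.\ J.\ \textbf{25} (1958), 45--56.

\bibitem[CY1]{CY1} S.-Y.\ Cheng and S.-T.\ Yau, \emph{Maximal space-like hypersurfaces in the Lorentz--Minkowski spaces}, Ann.\ of Math.\ \textbf{104} (1976), 407--419.

\bibitem[CY2]{CY2} S.-Y.\ Cheng and S.-T.\ Yau, \emph{Complete affine hypersurfaces I. The completeness of affine metrics}, Comm.\ Pure Appl.\ Math.\ \textbf{39} (1986), 839--866.

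\bibitem[CTT]{CTT} B.\ Collier, N.\ Tholozan and J.\ Toulisse, \emph{The geometry of maximal representations of surface groups into $\mathrm{SO}_0(2,n)$}, Duke Math.\ J.\ \textbf{168} (2019), 2873--2949.

\bibitem[CDM]{CDM} V.\ Cort\'es, P.-S.\ Dieterich and T.\ Mohaupt, \emph{ASK/PSK-correspondence and the r-map}, Lett.\ Math.\ Phys.\ \textbf{108} (2018), 1279--1306.

\bibitem[CDS]{CDS} V.\ Cort\'es, M.\ Dyckmanns and S.\ Suhr, \emph{Completeness of projective special K\"ahler and quaternionic K\"ahler manifolds}, arXiv:1607.07232.

\bibitem[CGS]{CGS} V.\ Cort\'es, A.\ Gil-Garc\'ia and A.\ Saha, \emph{A class of locally inhomogeneous complete quaternionic K\"ahler manifolds}, arXiv:2210.10097.

\bibitem[CHM]{CHM} V.\ Cort\'es, X.\ Han and T.\ Mohaupt, \emph{Completeness in supergravity constructions}, Comm.\ Math.\ Phys.\ \textbf{311} (2012), 191--213.

\bibitem[CNS]{CNS} V.\ Cort\'es, M.\ Nardmann and S.\ Suhr, \emph{Completeness of hyperbolic centroaffine hypersurfaces}, Comm.\ Anal.\ Geom.\ \textbf{24} (2016), 59--92.

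\bibitem[FGK]{FGK} S.\ Ferrara, G.W.\ Gibbons and R.\ Kallosh, \emph{Black holes and critical points in moduli space}, Nucl.\ Phys.\ B \textbf{500} (1997), 75--93.

\bibitem[FS]{FS} S.\ Ferrara and S.\ Sabharwal, \emph{Quaternionic manifolds for type II superstring vacua of Calabi--Yau spaces}, Nucl.\ Phys.\ B \textbf{332} (1990), 317--332.

\bibitem[Fi]{Fi} S.\ Filip, \emph{Uniformization of some weight 3 variations of Hodge structure, the Anosov property, and Lyapunov exponents}, arXiv:2110.07533.

\bibitem[JX]{JX} J.\ Jost and Y.-L.\ Xin, \emph{Some aspects of the global geometry of entire space-like submanifolds}, arXiv:math/0110239.

\bibitem[Lu]{Lu} Z.\ Lu, \emph{Gradient estimates of the Yukawa coupling}, arXiv:math/0505584.

\bibitem[MV]{MV} F.\ Mazzoli and G.\ Viaggi, \emph{Volume, entropy, and diameter in $\mathrm{SO}(p,q+1)$-higher Teichm\"uller spaces}, arXiv:2312.17137.

\bibitem[Mo]{Mo} J.\ Monnee, \emph{No shortcuts to infinity: Weil--Petersson distance in Calabi--Yau complex structure moduli space}, arXiv:2610.00470.

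\bibitem[RSV]{RSV} D.\ Robles Llana, F.\ Saueressig and S.\ Vandoren, \emph{String loop corrected hypermultiplet moduli spaces}, JHEP \textbf{03} (2006), 081.

\bibitem[St]{St} A.\ Strominger, \emph{Special geometry}, Comm.\ Math.\ Phys.\ \textbf{133} (1990), 163--180.

\bibitem[W]{W} C.-L.\ Wang, \emph{On the incompleteness of the Weil--Petersson metric along degenerations of Calabi--Yau manifolds}, Math.\ Res.\ Lett.\ \textbf{4} (1997), 157--171.

\end{thebibliography}

\end{document}
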